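\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hk}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Pointwise convergence along cubes]{Pointwise convergence of
averages along cubes from Birkhoff's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Assani's theorem that, in any measure
preserving system, the averages along cubes of $2^k-1$ bounded
functions converge almost everywhere. The only results from ergodic
theory that it needs are Birkhoff's theorem and the ergodic
decomposition.
\end{abstract}
\maketitle

\section{Introduction}

By a system $(X,\mathcal{B},\mu,T)$ we mean a probability space with a
measure preserving transformation, invertible or not. Put
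$V_k=\{0,1\}^k$. The averages along cubes of bounded measurable
functions $f_\epsilon$, $\epsilon\in V_k\setminus\{0\}$, are
\begin{equation}\label{cubes}
M_N(x)=\frac1{N^k}\sum_{n_1,\dots,n_k=0}^{N-1}\
\prod_{\epsilon\in V_k\setminus\{0\}}
f_\epsilon(T^{\epsilon_1n_1+\dots+\epsilon_kn_k}x).
\end{equation}
Their convergence in $L^2$ is due to V.~Bergelson \cite{Bergelson} for
$k=2$ and to B.~Host and B.~Kra \cite{HK} for all $k$. Host and Kra
introduced factors $Z_k$ of an ergodic system, and their structure
theorem describes these as inverse limits of nilsystems. Pointwise
convergence was first obtained by I.~Assani \cite{A1,A2,A3}. We know
of four proofs.
\begin{itemize}
\item Assani reduces to the factor $Z_{k-1}$ by estimates of
Wiener--Wintner type. On that factor, convergence comes from the
structure theorem and from A.~Leibman's results on nilmanifolds
\cite{Leibman}.
\item Q.~Chu and N.~Frantzikinakis \cite{CF} simplify the estimates
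and allow a different transformation for each $\epsilon$. They too
rely on the structure theorem and on \cite{Leibman}.
\item W.~Huang, S.~Shao and X.~Ye \cite{HSY} build a strictly ergodic
model from the structure theorem and the relative Jewett--Krieger
theorem.
\item S.~Donoso and W.~Sun \cite{DS} treat commuting transformations.
They also build such models, with the theory of sated and magic
extensions taking the place of the structure theorem.
\end{itemize}
We give a direct proof of the main theorem of \cite{A2}.

\begin{theorem}\label{t1}
For every system, every $k\ge1$ and all bounded measurable functions
$f_\epsilon$, the averages \eqref{cubes} converge almost everywhere.
\end{theorem}

The proof shows that, for ergodic $T$, the average in $n_k$ can be
replaced by an integral. What remains is an average along cubes of
dimension $k-1$ for $T\times T$. We need no characteristic factor,
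nilsystem, special extension or strictly ergodic model, and we do not
assume the $L^2$ convergence of \eqref{cubes}. The same replacement
gives the second theorem of \cite{A2}.

\begin{theorem}\label{t2}
In an ergodic system, for every $k\ge1$, the almost everywhere limit of
\eqref{cubes} does not change when each $f_\epsilon$ is replaced by its
conditional expectation $E(f_\epsilon|Z_{k-1})$.
\end{theorem}

Several ingredients are borrowed. The splitting \eqref{split} of a cube
into two faces is also the starting point of \cite{A2} and \cite{CF},
and the passage from $T$ to $T\times T$ underlies the cubic measures of
\cite{HK}. Lemma~\ref{l1} is an interchange of limits, related to the
symmetry of those measures (\cite[Proposition 3.7]{HK},
\cite[Section 4]{Host}). Its proof uses the symmetry of Gowers's box
norms \cite{Gowers} to compare a long scale with a short one, as is
done in \cite[Lemma 2]{Host} and \cite[Section 3.1]{CF}. There the
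comparison bounds an average by a seminorm. Here we use it with
constant exactly $1$, at an almost minimizing scale, to bound a
variance. The last step of Lemma~\ref{l2} is the usual proof of
P.~Maker's ergodic theorem \cite{Maker}.

\section{The averages of three functions and an inequality in $L^2$}

We write $\N=\{0,1,\dots\}$ and $[N]=\{0,\dots,N-1\}$, and $\E$ denotes
the average over a finite set. We put
\[
Tf=f\circ T,\qquad A_Nf=\E_{m\in[N]}T^mf,\qquad Pf=\int f\,d\mu .
\]

The case of three functions shows what has to be proved. Let $T$ be
ergodic. We have
$M_N=\E_{n\in[N]}\,T^nf_{10}\cdot A_N(f_{01}\cdot T^nf_{11})$.
With $P$ in place of $A_N$ this would be
\[
\int \E_{n\in[N]}\,f_{10}(T^nx)f_{11}(T^ny)f_{01}(y)\,d\mu(y),
\]
which converges a.e.\ by Birkhoff's theorem for $T\times T$. To justify
the replacement one must apply the ergodic theorem to the $N$ functions
$f_{01}\cdot T^nf_{11}$ at once. The next lemma provides a single
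length $H$ that works for most of them.

By multilinearity we may take all the $f_\epsilon$ real with
$|f_\epsilon|\le1$. It is convenient to allow such a function at the
vertex $\epsilon=0$ as well. We call the family
\[
F_n=\prod_{\epsilon\in V_k}T^{\epsilon\cdot n}f_\epsilon,
\qquad n\in\N^k,
\]
a \emph{$k$-cube}. Thus \eqref{cubes} is $\E_{n\in[N]^k}F_n$ with
$f_0=1$.

\begin{lemma}\label{l1}
Let $F$ be a $k$-cube in an ergodic system. For every $\delta>0$ there
is $H\ge1$ such that
\[
\liminf_N\ \E_{n\in[N]^k}\|A_HF_n-PF_n\|_2^2\le16^k\delta .
\]
\end{lemma}

\begin{proof}
We place the $F_n$ in a larger and more symmetric family. Let
$I_N=\{0,1\}\times[N]$. For $u_i=(\omega_i,m_i)\in\{0,1\}\times\N$ put
\[
g(u_1,\dots,u_k)=T^{m_1+\dots+m_k}f_{(\omega_1,\dots,\omega_k)}.
\]
To a pair $u^0,u^1\in I_N^k$ we attach the function
\[
W=\prod_{\epsilon\in V_k}g(u_1^{\epsilon_1},\dots,u_k^{\epsilon_k}),
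\]
and we set
\[
a(N,H)=\E_{u^0,u^1\in I_N^k}\|A_HW\|_2^2,\qquad
b(N)=\E_{u^0,u^1\in I_N^k}(PW)^2 .
\]
We claim that
\begin{equation}\label{mono}
a(N,H)\le a(R,H)\quad\text{whenever $R$ divides $N$.}
\end{equation}
Fix $i$ and all the $u_j^0,u_j^1$ with $j\ne i$. Sorting the factors of
$W$ according to $\epsilon_i$ gives $W=w(u_i^0)\,w(u_i^1)$, with the
same $w$ in both places and with $w(\omega,m)=T^mw(\omega,0)$.
Expanding the square, we get
\begin{align*}
\E_{s,t\in I_N}\big\|A_H\big(w(s)w(t)\big)\big\|_2^2
&=\E_{h,h'\in[H]}\int
\Big(\E_{s\in I_N}T^hw(s)\cdot T^{h'}w(s)\Big)^2d\mu\\
&=\E_{h,h'\in[H]}\|A_N\phi_{h,h'}\|_2^2,
\end{align*}
where
$\phi_{h,h'}=\E_{\omega\in\{0,1\}}T^hw(\omega,0)\cdot T^{h'}w(\omega,0)$.
For any $\phi$ we have $A_N\phi=\E_{j\in[N/R]}T^{jR}A_R\phi$, hence
$\|A_N\phi\|_2\le\|A_R\phi\|_2$. So the average does not decrease when
the range of $u_i^0,u_i^1$ is cut from $I_N$ to $I_R$. Doing this for
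$i=1,\dots,k$ in turn proves \eqref{mono}.

Let $\beta=\inf_Nb(N)$ and choose $R$ with $b(R)<\beta+\delta$. The
ergodic theorem, applied to finitely many functions $W$, gives
$a(R,H)\to b(R)$ as $H\to\infty$. Choose $H$ with
$a(R,H)<\beta+\delta$. For every multiple $N$ of $R$, \eqref{mono}
yields
\begin{equation}\label{var}
\E_{u^0,u^1\in I_{2N}^k}\|A_HW-PW\|_2^2=a(2N,H)-b(2N)
\le a(R,H)-\beta<\delta .
\end{equation}
Of the $(4N)^{2k}$ nonnegative terms on the left, keep the $N^{2k}$
terms with
\[
u_i^0=(0,m_i),\qquad u_i^1=(1,m_i+n_i),\qquad m,n\in[N]^k .
\]
For these, $W=T^{m_1+\dots+m_k}F_n$. Since $T$ preserves $\mu$,
\eqref{var} gives $\E_{n\in[N]^k}\|A_HF_n-PF_n\|_2^2<16^k\delta$.
\end{proof}

\section{Proof of Theorem 1}

We argue by induction on $k$, the case $k=1$ being Birkhoff's theorem.
Two remarks follow at once from the definition of a cube.
\begin{itemize}
\item If $F$ and $G$ are $k$-cubes, so are $(T^hF_n)_n$ and
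$(G_nF_n)_n$. Also $(G_n(x)F_n(y))_n$ is a $k$-cube of the system
$(X\times X,\mu\times\mu,T\times T)$.
\item A $(k+1)$-cube has the form $G_n\cdot T^mF_n$,
$(n,m)\in\N^k\times\N$, where $G$ and $F$ are the $k$-cubes of the
functions $f_{(\epsilon,0)}$ and $f_{(\epsilon,1)}$ respectively. Its
averages are
\begin{equation}\label{split}
M_N=\E_{n\in[N]^k}\,G_n\cdot A_NF_n .
\end{equation}
\end{itemize}

\noindent\textbf{Induction assumption.}
\emph{For every $k$-cube $F$ in every system, ergodic or not,
$\E_{n\in[N]^k}F_n$ converges a.e.}
\smallskip

Apply this to $G_n(x)F_n(y)$ and integrate in $y$. By Fubini's theorem
and bounded convergence, for all $k$-cubes $F$ and $G$,
\begin{equation}\label{prod}
\E_{n\in[N]^k}\,G_n\cdot PF_n\quad\text{converges a.e.}
\end{equation}

\begin{lemma}\label{l2}
Under the induction assumption, every $k$-cube $F$ in an ergodic system
satisfies
\[
\lim_N\ \E_{n\in[N]^k}|A_NF_n-PF_n|=0\quad\text{a.e.}
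\]
\end{lemma}

\begin{proof}
Fix $\delta>0$, take $H$ from Lemma~\ref{l1}, and put
\begin{align*}
D_N&=\E_n(A_HF_n-PF_n)^2\\
&=\E_{h,h'}\E_n\,T^hF_n\cdot T^{h'}F_n
-2\,\E_h\E_n\,T^hF_n\cdot PF_n+P\big(\E_n\,F_n\cdot PF_n\big),
\end{align*}
where $n\in[N]^k$ and $h,h'\in[H]$. As $N\to\infty$, the first term
converges a.e.\ by the induction assumption, and the other two by
\eqref{prod} and bounded convergence. So $D_N$ converges a.e.\ to a
function $D$. Since $0\le D_N\le4$, Lemma~\ref{l1} gives
$PD=\lim_NPD_N\le16^k\delta$.

We have $|A_NF_n-A_NA_HF_n|\le2H/N$ everywhere. With the
Cauchy--Schwarz inequality this gives
\[
\E_n|A_NF_n-PF_n|\le\E_n\,A_N|A_HF_n-PF_n|+\frac{2H}N
\le(A_ND_N)^{1/2}+\frac{2H}N .
\]
Let $D_J^*=\sup_{j\ge J}D_j$. By Birkhoff's theorem, for every $J$,
\[
\limsup_NA_ND_N\le\lim_NA_ND_J^*=PD_J^*\quad\text{a.e.},
\]
and $PD_J^*\to PD$ as $J\to\infty$. Therefore
$\limsup_N\E_n|A_NF_n-PF_n|\le4^k\sqrt\delta$ a.e. Now let $\delta\to0$
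along a sequence.
\end{proof}

\noindent\textbf{End of the proof of Theorem 1.}
Consider a $(k+1)$-cube. If the system is ergodic, then \eqref{split},
Lemma~\ref{l2} and $|G_n|\le1$ give
\begin{equation}\label{replace}
M_N-\E_{n\in[N]^k}\,G_n\cdot PF_n\longrightarrow0\quad\text{a.e.},
\end{equation}
so $M_N$ converges a.e.\ by \eqref{prod}.

For a general system, the map
$\pi(x)=(f_\epsilon(T^jx))_{\epsilon,j}$ sends $\mu$ to a shift
invariant Borel probability measure $\nu$ on the compact metrizable
space $Y=[-1,1]^{V_{k+1}\times\N}$. We have $M_N=M_N'\circ\pi$, where
$M'_N$ is formed with the shift and the coordinate functions
$y\mapsto y_{\epsilon,0}$. By the ergodic case, the Borel set on which
$M_N'$ converges has measure $1$ for every ergodic shift invariant
probability measure on $Y$. By the ergodic decomposition theorem $\nu$
is an integral of such measures, so this set has $\nu$-measure $1$.
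Thus $M_N$ converges $\mu$-a.e., which is the induction assumption for
$k+1$. \qed

\section{Proof of Theorem 2}

Let the system be ergodic. The seminorms of \cite{HK} are given, for
bounded real $f$, by
\[
\hk{f}_1=|Pf|,\qquad
\hk{f}_{k+1}^{2^{k+1}}=\lim_H\frac1H\sum_{h=1}^H
\hk{f\cdot T^hf}_k^{2^k}.
\]
By induction $\hk{Tf}_k=\hk{f}_k$. About $Z_{k-1}$ we use only the
property that characterizes it \cite[Lemma 4.3]{HK}:
$E(f|Z_{k-1})=0$ if and only if $\hk{f}_k=0$.

For a $k$-cube $F$, the limit $\Lambda(F)=\lim_N\E_{n\in[N]^k}PF_n$
exists by Theorem~\ref{t1}. The following bound is a weak form of the
Cauchy--Schwarz--Gowers inequality of \cite{HK}. We derive it from
\eqref{replace}.

\begin{lemma}\label{l3}
If $f$ is one of the functions $f_\epsilon$ of a $k$-cube $F$, then
$|\Lambda(F)|\le\hk{f}_k$.
\end{lemma}

\begin{proof}
For $k=1$ we have $\Lambda(F)=Pf_0\cdot Pf_1$. Assume the bound for
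$k$, and let $\lambda$ be the value of $\Lambda$ at a $(k+1)$-cube
$G_n\cdot T^mF_n$. Integrating \eqref{replace} gives
$\lambda=\lim_N\E_{n\in[N]^k}PG_n\cdot PF_n$. This is symmetric in $F$
and $G$, so we may suppose that $f$ is one of the functions of $F$.
For every $H$ we have $|PF_n|\le\|A_HF_n\|_2$, and hence
\begin{align*}
\lambda^2\le\lim_N\E_{n\in[N]^k}\|A_HF_n\|_2^2
&=\E_{h,h'\in[H]}\Lambda(T^hF\cdot T^{h'}F)\\
&\le\E_{h,h'\in[H]}\hk{f\cdot T^{|h-h'|}f}_k .
\end{align*}
Put $c_j=\hk{f\cdot T^jf}_k^{2^k}$. By Jensen's inequality,
\[
|\lambda|^{2^{k+1}}\le\E_{h,h'\in[H]}\,c_{|h-h'|}
=\frac{c_0}H+\frac2{H^2}\sum_{r=1}^{H-1}\sum_{j=1}^rc_j .
\]
As $H\to\infty$ the right side tends to the Ces\`aro limit of $(c_j)$,
which is $\hk{f}_{k+1}^{2^{k+1}}$.
\end{proof}

Let $L$ be the a.e.\ limit of \eqref{cubes}. Lemma~\ref{l3} with
$f_0=L$ gives
\[
\int L^2\,d\mu\le\min_{\epsilon\ne0}\hk{f_\epsilon}_k .
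\]
So $L=0$ a.e.\ as soon as $E(f_\epsilon|Z_{k-1})=0$ for one
$\epsilon\ne0$. By scaling and taking real and imaginary parts, this
conclusion holds for all bounded functions. Now write each $f_\epsilon$
as the sum of $E(f_\epsilon|Z_{k-1})$ and
$f_\epsilon-E(f_\epsilon|Z_{k-1})$, and expand \eqref{cubes}. Every
term tends to zero a.e., except possibly the one that contains only the
conditional expectations. This proves Theorem~\ref{t2}. \qed

\end{document}
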